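\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Stable Arcs on Surfaces]{The Palis--Pugh Problem for Gradient-like Diffeomorphisms of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the gradient-like diffeomorphisms of every closed surface other than the sphere up to stable arcs in the sense of Newhouse, Palis and Takens. The complete invariant is a periodic map together with a sign on each orbit whose stabilizer has order at least three.

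Since the case of the sphere is known, this answers on all closed surfaces the following form of Problem 33 of Palis and Pugh: {\it When can two gradient-like diffeomorphisms be joined by a stable arc?}
\end{abstract}
\maketitle

\section{Introduction}\label{section_introduction}
Problem 33 in the list of Palis and Pugh \cite{PP} asks whether two Morse--Smale systems can be joined by an arc with finitely or countably many bifurcations. Newhouse, Palis and Takens \cite{NPT} singled out the natural class of such arcs, the \emph{stable arcs} (see Definition \ref{def_stable}). For flows the answer is positive, by Newhouse and Peixoto \cite{NP} and Fleitas \cite{Fl}. For diffeomorphisms there are obstructions beyond the isotopy class, as Matsumoto \cite{Ma} and Blanchard \cite{Bl} showed. The problem thus became that of describing the \emph{stable components}, that is, the classes of Morse--Smale diffeomorphisms joined by stable arcs.

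On surfaces, this description has been pursued for gradient-like diffeomorphisms, those without heteroclinic points. Blanchard's conditions are necessary but not sufficient. Nozdrinova and Pochinka \cite{NP21} solved the problem on the sphere. On the torus, polar diffeomorphisms are treated in \cite{PN}, and those isotopic to the identity are studied in \cite{BNP24}. Recently Baranov, Nozdrinova and Pochinka \cite{BNP} found the stable components in the orientation-preserving isotopy classes of the torus other than the identity; their paper also reviews the known results on the sphere, for both orientations. To our knowledge, no classification has been obtained on any surface of negative Euler characteristic.

In this paper we shall treat all the remaining surfaces at once. We assume neither that the surface is orientable nor that the maps preserve orientation.

Suppose $R$ is a periodic homeomorphism of a closed surface $S$. Let $B(R)$ be the finite set of points whose stabilizer in the group $\langle R\rangle$ has order at least $3$. A \emph{signed periodic map} is a pair $(R,\varepsilon)$, where $\varepsilon:B(R)\to\{+,-\}$ is $R$-invariant. Two such pairs are \emph{equivalent} if a homeomorphism isotopic to the identity conjugates one to the other and respects the signs.

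A gradient-like diffeomorphism permutes its separatrices in the same way as a periodic map $R$ (see \cite{GKP} and Section \ref{section_preliminaries}). The points of $B(R)$ correspond to sinks and sources. Giving the sign $+$ to the sinks and $-$ to the sources, we obtain a signed periodic map.

\begin{maintheorem}\label{theorem_A}
Suppose $S$ is a closed connected surface other than the sphere. Two gradient-like diffeomorphisms of $S$ are joined by a stable arc if and only if their signed periodic maps are equivalent. Every equivalence class of signed periodic maps occurs.
\end{maintheorem}

When the Euler characteristic is negative, the components can be counted.

\begin{maintheorem}\label{theorem_B}
Suppose $\chi(S)<0$. A mapping class of $S$ contains a gradient-like diffeomorphism if and only if it contains a periodic map $R$. In this case its gradient-like diffeomorphisms lie in exactly $2^{r}$ stable components, where $r$ is the number of $R$-orbits in $B(R)$. In particular, any two gradient-like diffeomorphisms isotopic to the identity are joined by a stable arc.
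\end{maintheorem}

The main difficulty is the necessity in Theorem \ref{theorem_A}. A stable arc between gradient-like diffeomorphisms need not consist of gradient-like ones, because a period doubling can create heteroclinic points. After two period doublings, a sink at a point of $B(R)$ may have become a source. So the sign cannot be read from a single orbit along the arc. We shall read it instead from a cluster of orbits, which is cut out by the Nielsen--Thurston reduction of the map relative to all of its periodic points. The resulting invariant is defined for a class of Morse--Smale diffeomorphisms that is closed under stable arcs. We do not classify the diffeomorphisms in this larger class.

The argument has two parts. Sections \ref{section_regular} and \ref{section_moves} construct arcs. Theorem \ref{theorem_regular} shows that, up to arcs with no bifurcation at all, a gradient-like diffeomorphism is the same thing as a graph with a symmetry. Theorem \ref{theorem_moves} then connects such graphs by saddle-nodes and flips, which are also the means used in \cite{NP21}. Sections \ref{section_satellite} and \ref{section_invariant} construct the invariant. Section \ref{section_classification} combines the two parts.

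\section{Preliminaries}\label{section_preliminaries}
From now on $S$ is a closed connected smooth surface other than the sphere. Diffeomorphisms and arcs are $C^{\infty}$.

We use some classical facts about closed surfaces freely (see \cite{Ep,FM,CK}). Homotopic homeomorphisms are isotopic, homotopic diffeomorphisms are smoothly isotopic, and every homeomorphism is isotopic to a diffeomorphism. A periodic homeomorphism of a disc is conjugate to a rotation or a reflection. Thus, for a periodic map $R$, a nontrivial stabilizer is either a group of rotations about an isolated \emph{branch point}, or is generated by a reflection in a circle called a \emph{mirror}.

\begin{definition}
A diffeomorphism is \emph{Morse--Smale} if its limit set consists of finitely many hyperbolic periodic points whose stable and unstable manifolds are transverse. It is \emph{gradient-like} if, in addition, no unstable separatrix of a saddle meets a stable separatrix of a saddle. Sinks and sources are called \emph{nodes}. The \emph{return map} at a point of period $p$ is $f^{p}$, and $O(x)$ denotes the orbit of $x$.
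\end{definition}

Since $S$ is not the sphere, a Morse--Smale diffeomorphism $f$ has a sink, a source and a saddle. Hence $\chi(S-\Per f)<0$.

\begin{definition}\label{def_stable}
An arc $(f_{t})$ is \emph{regular} if every $f_{t}$ is Morse--Smale. It is \emph{stable} if $f_{t}$ is Morse--Smale except at finitely many interior parameters $b$, where the following hold.

(S1) The limit set of $f_{b}$ is finite and has no cycles. Exactly one periodic orbit is not hyperbolic. It is a saddle-node or a flip, and it unfolds generically.

(S2) The stable and strong stable manifolds of each periodic orbit are transverse to the unstable and strong unstable manifolds of the others.

(S3) A saddle-node $z$ is non-critical. That is, the unstable manifolds of the hyperbolic orbits are transverse to the leaves of the strong stable foliation of $W^{s}(z)$, and their stable manifolds are transverse to the leaves of the strong unstable foliation of $W^{u}(z)$.
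\end{definition}

By \cite{NPT}, among arcs of diffeomorphisms with finite limit sets these are exactly the structurally stable ones. The conditions are preserved by inverting all $f_{t}$. By the structural stability theorem \cite{Pa}, the ends of a regular arc are conjugate by a homeomorphism isotopic to the identity.

\begin{lemma}\label{lemma_parent}
Suppose $z$ is a saddle-node of $f_{b}$. Then either $W^{u}(z)$ is a half-line and $W^{u}(z)-\{z\}$ lies in the basin of one sink, or the same holds for $f_{b}^{-1}$.
\end{lemma}
\begin{proof}
One of $W^{u}(z)$ and $W^{s}(z)$ is a half-line, say the first. Its strong unstable leaves are points, so by (S3) it misses the stable manifolds of the saddles. As there are no cycles, $W^{u}(z)-\{z\}$ also misses $W^{s}(O(z))$. So this connected set is covered by the basins of the sinks, which are open and disjoint.
\end{proof}

We call the node in Lemma \ref{lemma_parent} the \emph{parent} of $z$.

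\begin{definition}
A union $Y$ of periodic orbits is \emph{attracting} if $W^{u}(Y)$ meets the stable manifold of no periodic point outside $Y$.
\end{definition}

Since $f_{b}$ has no cycles, the filtration theorem \cite[chap.\ 2]{Sh} applies to it. If $Y$ is attracting for $f_{b}$, there is a compact \emph{trapping region} $U$ such that $f_{b}(U)\subset\Int U$, $Y\subset \Int U$ and $U\cap\Per f_{b}=Y$. Moreover, for $t$ near $b$ all periodic points of $f_{t}$ are near those of $f_{b}$. They are therefore given by the local theory of the bifurcation.

A finite graph $\Gamma\subset S$ is \emph{cellular} if its complementary regions, the \emph{faces}, are open discs. It is then connected and has at least one edge. A \emph{flag} is a half-edge together with one of its two sides. A homeomorphism preserving the graph $\Gamma$ permutes the flags. If it fixes one flag, it fixes all of them, and it is isotopic to the identity by the Alexander trick.

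If $f$ is gradient-like, its sinks and the unstable manifolds of its saddles form a cellular graph $\Gamma_{f}$. The faces are the basins of the sources, and the flags are the quadrants at the saddles.

\begin{definition}
A \emph{scheme} is a pair $(\Gamma,R)$, where $\Gamma$ is a cellular graph and $R$ is a periodic homeomorphism preserving it. We say that $f$ \emph{has the scheme} $(\Gamma,R)$ if there is a homeomorphism $h$, isotopic to the identity, such that $h(\Gamma_{f})=\Gamma$ and the maps $hfh^{-1}$ and $R$ act in the same way on flags. For $c\in B(R)$, put $\varepsilon_{\Gamma}(c)=+$ if $c$ is a vertex, and $\varepsilon_{\Gamma}(c)=-$ otherwise.
\end{definition}

The stabilizer of an edge has order at most $2$, so in the second case $c$ lies in a face. Every gradient-like $f$ has a scheme: extend its action on flags to a simplicial map $R$ of the barycentric subdivision. The signed periodic map of $f$ in Theorem \ref{theorem_A} is $(R,\varepsilon_{\Gamma})$. The proof of that theorem will show that its class does not depend on the chosen scheme.

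\begin{lemma}\label{lemma_model}
After conjugating a scheme $(\Gamma,R)$ by a homeomorphism isotopic to the identity, we may assume that $R$ is smooth and that there is an $R$-invariant vector field $X$ with the following properties. All its orbits join zeros, it has no saddle connections, and its sinks and unstable separatrices form $\Gamma$. Near each zero it equals $-z$, $z$ or $(x,-y)$, in a chart where the stabilizer acts orthogonally.
\end{lemma}
\begin{proof}
Thicken the vertices, edges and faces to an $R$-invariant handle decomposition. The stabilizer of each handle acts orthogonally in suitable coordinates. Attach standard smooth handles, carrying the three standard fields, equivariantly and in the same pattern, using the flow lines to define the collars. This gives a smooth surface $S_{1}$ with a smooth periodic map and an invariant field. It also gives an equivariant homeomorphism $S\to S_{1}$ taking $\Gamma$ to the graph of that field. Pull everything back by a diffeomorphism isotopic to this homeomorphism.
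\end{proof}

If $\phi^{t}$ is the flow of $X$, then $R\circ\phi^{1}$ is gradient-like and has the scheme $(\Gamma,R)$. We call it a \emph{model}.

\section{A Regular Arc}\label{section_regular}
The goal of this section is the following theorem.

\begin{theorem}[Regular Arc]\label{theorem_regular}
Two gradient-like diffeomorphisms with a common scheme are joined by a regular arc.
\end{theorem}

We call a gradient-like diffeomorphism \emph{standard} if each of its periodic orbits has a point with a chart in which the return map is one of
\[
z/2,\qquad \bar z/2,\qquad 2z,\qquad 2\bar z,\qquad (\pm2x,\pm y/2).
\]
To reach this form we shall make a deformation which is large in the $C^{1}$ topology but has tiny support. For flows this device is due to Newhouse and Peixoto \cite[lem.\ 2]{NP}, and Qin \cite[sec.\ 4]{Qin} proved in detail that it preserves transversality. Here the verification is easier, because there are no heteroclinic points.

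\begin{lemma}\label{lemma_standard}
Every gradient-like diffeomorphism is joined by a regular arc to a standard one.
\end{lemma}
\begin{proof}
We treat one orbit at a time. Let $e$ be the return map in a chart centred at one of its points, and let $L=De(0)$. Suppose $e_{t}$ is an arc of local diffeomorphisms with $e_{0}=e$ and $e_{t}=e$ outside a small disc $\Delta=\{|z|\le\delta\}$. Put $f_{t}=fe^{-1}e_{t}$ on $\Delta$ and $f_{t}=f$ elsewhere. This is an arc of local diffeomorphisms of $S$ starting at a diffeomorphism, so it consists of diffeomorphisms. Its return maps are the $e_{t}$.

Interpolating between $e$ and $L$ with an ordinary bump function gives a $C^{1}$-small arc when $\delta$ is small. Such an arc is regular, so we may assume that $e=L$ near $0$.

Suppose the point is a sink. After a linear change of chart, $\|L\|<1$. Join $L$ to $z/2$ or $\bar z/2$ by an arc $L_{s}$ of invertible matrices of norm less than $1$. If the point is a saddle, diagonalize $L$ and join it to $(\pm 2x,\pm y/2)$ through diagonal saddles $L_{s}$. A source is treated as a sink of $f^{-1}$. Choose a smooth $\eta:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For a new small $\delta$, define
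\[
\rho(z)=\eta\Big(\frac{\log|z|}{\log\delta}\Big),\qquad e_{t}(z)=L_{t\rho(z)}\,z .
\]
Since $|z|\,|\nabla\rho|=O(1/|\log\delta|)$, we have $De_{t}(z)=L_{t\rho(z)}+O(1/|\log\delta|)$. So $e_{t}$ is a local diffeomorphism for small $\delta$. Moreover $e_{1}$ is standard on $|z|\le\delta^{2}$.

For a sink, $e_{t}$ contracts $|z|$ by a uniform factor. Thus $\Delta$ stays in the basin, and $f_{t}$ is gradient-like.

For a saddle, $e_{t}$ preserves both axes, and it uniformly expands $|x|$ and contracts $|y|$. Fix a small box about the saddle, disjoint from the closures of the separatrices of the other saddles and meeting its own separatrices only in the axes. An orbit through $\Delta$ which is not on the $y$-axis leaves the box with $|y|\le\delta$. If $\delta$ is small, it then follows an unstable separatrix of $f$ to a sink, without visiting a small neighborhood of any saddle again. The same holds backwards. Hence $f_{t}$ has the same limit set as $f$ and has no heteroclinic points.
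\end{proof}

\begin{lemma}\label{lemma_conjugacy}
Suppose $f$ and $f'$ are standard and have a common scheme. Let $N$ and $N'$ be their sets of nodes. Then there is a homeomorphism $k$, isotopic to the identity, such that $kf=f'k$ and $k:S-N\to S-N'$ is a diffeomorphism.
\end{lemma}
\begin{proof}
Let $h$ be isotopic to the identity, carry $\Gamma_{f}$ to $\Gamma_{f'}$, and intertwine the actions on flags. The period of a saddle and the signs in its standard form can be read from the action on flags. So we may identify the standard charts of corresponding saddle orbits in such a way that quadrants correspond as $h$ prescribes.

By iterating the return map, each of these charts extends to a map of $V_{\delta}=\{|xy|<\delta\}$ into $S$. By the last paragraph of the preceding proof, for small $\delta$ these maps and their translates along the saddle orbits are disjoint embeddings (compare \cite[chap.\ 2]{GMP}). This defines a smooth conjugacy $k$ on an invariant neighborhood of the stable and unstable manifolds of the saddles.

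Remove from the basin of each sink the sink itself and the unstable separatrices. The remaining components, which we call \emph{sectors}, are open discs. Together with the invariant manifolds of the saddles they fill $S-N$. A sector $Q$ lies between two flags, and $h$ matches it with a sector $Q'$ of $f'$.

Let $m$ be the order of the action of $f$ on flags. The stabilizer of $Q$ in $\langle f\rangle$ is generated either by $f^{m}$, or by $f^{m/2}$, which then exchanges the two flags. The quotient of $Q$ by its stabilizer is accordingly an open annulus or an open M\"obius band. Since the orbit space of a punctured basin is compact, the quadrants of the sets $V_{\delta}$ project to collars of all the ends of this quotient.

Thus $k$ is already given on these collars, and it takes the loop corresponding to $f^{m}$ to the loop corresponding to $f'^{m}$. After shrinking $\delta$, it therefore extends to a diffeomorphism between the quotients of $Q$ and $Q'$. Lift the extension so that it agrees with $k$ on one of the two quadrants. In the M\"obius case it agrees with $k$ on the other by equivariance. In the annulus case we arrange this by composing with a power of a Dehn twist. Do this for one sector in each orbit, and transport the result by the dynamics.

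We obtain a smooth conjugacy $S-N\to S-N'$. It takes punctured basins to punctured basins, so it extends to a homeomorphism of $S$. It acts on flags as $h$ does, so it is isotopic to the identity.
\end{proof}

\begin{lemma}\label{lemma_node}
Let $A$ be $z/2$ or $\bar z/2$, and let $g$ be an orientation-preserving diffeomorphism of $\mathbb C^{*}$ commuting with $A$. Then there is a smooth arc $g_{t}$ of diffeomorphisms of $\mathbb C^{*}$ such that $g_{0}=g$, $g_{1}$ is linear, and every $g_{t}^{-1}Ag_{t}$ is a linear contraction. The ratio $|g_{t}(z)|/|z|$ is bounded away from $0$ and $\infty$.
\end{lemma}
\begin{proof}
The fundamental group of $\mathbb C^{*}/A$ is generated by the class $\alpha$ of the unit circle and a class $\beta$ corresponding to $A$. The induced diffeomorphism $\bar g$ acts by $\alpha\mapsto\alpha$ and $\beta\mapsto\beta\alpha^{n}$ for some $n$. An isotopy of $\bar g$ lifts to an isotopy of $g$ through maps commuting with $A$.

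If $A=\bar z/2$, the quotient is a Klein bottle. Conjugation by $\alpha$ changes $n$ by $2$, and $-\mathrm{id}$ realizes an odd $n$. So $\bar g$ is isotopic to the map induced by $\pm\mathrm{id}$, and the lifted isotopy ends at a linear map $\pm A^{j}$.

If $A=z/2$, the quotient is a torus. Put $\tau_{s}(z)=z\exp(2\pi i s\log_{2}|z|)$. For integers $s$, these maps induce the powers of the Dehn twist about $\alpha$. So we may isotope $g$ to $A^{j}\tau_{l}$ for some integers $j$ and $l$. Continue through the maps $A^{j}\tau_{s}$, with $s$ going from $l$ to $0$. This is allowed because $\tau_{s}^{-1}A\tau_{s}(z)=e^{2\pi is}z/2$.

The bound on the ratio follows from the compactness of $\mathbb C^{*}/A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_regular}]
A regular arc does not change the scheme. By Lemma \ref{lemma_standard} we may assume that the two maps $f$ and $f'$ are standard. Take $k$ from Lemma \ref{lemma_conjugacy}.

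Consider a node orbit of period $p$, with a standard chart at its point $x_{0}$. Take a chart at $k(x_{0})$ with the same return map. In these charts the germ of $k$ commutes with one of the maps $A$ of Lemma \ref{lemma_node}, so it extends to a diffeomorphism $g$ of $\mathbb C^{*}$ commuting with $A$. Composing one chart with complex conjugation if necessary, we may assume that $g$ preserves orientation.

Cut off the vector field generating $g_{t}$ outside a small disc. By the bound in Lemma \ref{lemma_node}, we obtain an isotopy $k_{t}$ of $k$, supported near $x_{0}$, such that $k_{t}=g_{t}$ on a smaller disc independent of $t$. Near $f^{j}(x_{0})$, for $0<j<p$, define $k_{t}=f'^{j}k_{t}f^{-j}$. Do this at every node orbit, and put
\[
f_{t}=k_{t}^{-1}f'k_{t}.
\]

Then $f_{0}=f$, and $f_{t}$ is smooth away from the nodes. Near $f^{j}(x_{0})$ it equals $f$ for $j<p-1$. Near $f^{p-1}(x_{0})$ it equals $(g_{t}^{-1}A^{\pm1}g_{t})f^{1-p}$, where the exponent is $+1$ for a sink and $-1$ for a source. Hence $f_{t}$ is a smooth arc of diffeomorphisms with hyperbolic periodic points. Each $f_{t}$ is topologically conjugate to $f'$, so it is gradient-like.

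Finally, $k_{1}$ is a diffeomorphism of $S$ isotopic to the identity. Conjugating $f'$ along a smooth isotopy joins it to $f_{1}$ by a regular arc.
\end{proof}

\section{Elementary Moves}\label{section_moves}
By Lemma \ref{lemma_model} and Theorem \ref{theorem_regular}, every scheme determines a stable component. We write $\Gamma\sim\Gamma'$ if $(\Gamma,R)$ and $(\Gamma',R)$ determine the same one.

\begin{theorem}\label{theorem_moves}
Suppose $(\Gamma,R)$ and $(\Gamma',R)$ are schemes with $\varepsilon_{\Gamma}=\varepsilon_{\Gamma'}$. Then $\Gamma\sim\Gamma'$.
\end{theorem}

We use four moves, each performed along a whole $R$-orbit. None of them changes $\varepsilon_{\Gamma}$.

(M1) Take a small circle about a vertex $v$, invariant under the stabilizer of $v$, and a closed arc $I$ on it with ends off $\Gamma$. Assume that each nontrivial element of the stabilizer either moves $I$ off itself or is a reflection preserving $I$. Detach from $v$ the half-edges crossing $I$, attach them to a new vertex, and join the new vertex to $v$ by an edge.

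(M2) This is the dual move. Take a point $v$ in a face, fixed by the stabilizer of the face, and an arc $I$ on a small circle about $v$ which is disjoint from its other images. Seen from $v$, the ends of $I$ determine two corners of the face, which may coincide. Join these corners by a new edge which cuts off from $v$ the sides seen through $I$.

(M3) If a power of $R$ reverses an edge, put a vertex at its fixed point on that edge.

(M4) If a power of $R$ preserves an edge and exchanges its sides, replace the edge by two parallel edges bounding a bigon.

\begin{lemma}\label{lemma_realize}
If $\Gamma'$ is obtained from $\Gamma$ by one of these moves, then $\Gamma\sim\Gamma'$.
\end{lemma}
\begin{proof}
Inverting the diffeomorphism replaces its graph by the dual one. So it is enough to treat (M1) and (M3). By Theorem \ref{theorem_regular}, it suffices to exhibit one stable arc with the right schemes at its ends. Start from a field $X$ as in Lemma \ref{lemma_model}. We shall construct $R$-invariant fields $X_{\mu}$, $0\le\mu\le2$, and use the arc $R\circ\phi^{1}_{\mu}$, where $\phi^{t}_{\mu}$ is the flow of $X_{\mu}$. Fix a small $r>0$ and let $u(x,y)=u_{0}(x^{2}+y^{2})$, where $u_{0}$ is smooth, $u_{0}(0)=1$, $u_{0}'<0$ on $[0,r^{2})$, and $u_{0}=0$ on $[r^{2},\infty)$.

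(1). The move (M1). Near the sink $v$ we have $X=-z$. Choose a flow box $K=[-1,1]^{2}$, with $X=\partial_{x}$, inside the angular sector over $I$. If a reflection preserves $I$, let it act on $K$ by $y\mapsto-y$. Let $w\ge0$ be even in $y$, supported in $\Int K$, and equal to $1$ on the support of $u$. In $K$, and equivariantly in its images, put
\[
X_{\mu}=(1-\mu u)\,\partial_{x}-yw\,\partial_{y}.
\]

The function $|y|$ does not increase along orbits. It decreases strictly where $w>0$ and $y\ne0$, and the field is $\partial_{x}$ where $w=0$. Hence an orbit staying in $K$ for all positive times tends to a zero on the axis $y=0$. An orbit staying in $K$ for all negative times lies on that axis.

There is no zero in $K$ for $\mu<1$. At $\mu=1$ a saddle-node appears at the origin. The field on the axis is $1-\mu+\mu cx^{2}+\cdots$ with $c>0$, so the unfolding is generic. For $\mu>1$ there are a sink with $x<0$ and a saddle with $x>0$.

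For $1\le\mu\le2$, the strong stable curve of the rightmost zero meets the entry side $x=-1$ at two points $y=\pm a(\mu)$. The function $a$ is positive and continuous. Let $I_{0}$ be the part of the entry side where $|y|<\min a$. Orbits entering through $I_{0}$ converge to the new sink when $\mu>1$. When $\mu=1$ they converge to the saddle-node and do not lie on its strong stable curve.

Upstream of $K$, add to $X$ an invariant field tangent to the circles about $v$ and supported over $I$ and its images. Choose it so that all separatrices crossing $I$ are led into $I_{0}$. No other separatrix meets $K$, and no orbit passes through $K$ or its images twice.

It follows that all orbits of $X_{\mu}$ join zeros and that there is no saddle connection. The scheme is $(\Gamma,R)$ for $\mu<1$ and $(\Gamma',R)$ for $\mu>1$. At $\mu=1$ the return map has the multiplier $1$ along the axis. The unstable separatrix of the saddle-node goes to $v$, and its strong stable curve comes from sources. This gives (S1) and (S2).

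For (S3), it remains to check that the captured separatrices are transverse to the strong stable foliation. They are flow lines. If $X_{1}$ were tangent to a leaf at some point, its length would decay exponentially along the orbit of that point. The orbit would then lie on the strong stable curve, which we have excluded.

(2). The move (M3). Near the saddle on the reversed edge, $X=(x,-y)$ and the stabilizer acts by $(x,y)\mapsto(-x,\pm y)$. Put
\[
X_{\mu}=(1-\mu u)\,x\,\partial_{x}-y\,\partial_{y}.
\]
Both axes are invariant, and $|y|$ decays exponentially. On the $x$-axis the field is $(1-\mu)x+\mu cx^{3}+\cdots$ with $c>0$. The return map of $R\circ\phi_{\mu}^{1}$ reverses this axis, so it undergoes a generic flip at $\mu=1$. For $\mu>1$ the origin is a sink, with a saddle on each side of it on the $x$-axis.

Fix a box about the origin. An orbit which meets the support of $u$ can enter the box only with $|x|\le r$, and can leave it only with $|y|\le r$. For small $r$, these entering orbits come directly from sources and these leaving orbits go directly to sinks. So there are no saddle connections, the arc is stable, and the scheme changes from $(\Gamma,R)$ to $(\Gamma',R)$.
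\end{proof}

Call a scheme \emph{reduced} if no edge is reversed by a power of $R$ and all mirrors lie in $\Gamma$.

\begin{lemma}\label{lemma_reduced}
For every scheme $(\Gamma,R)$ there is a reduced scheme $(\Gamma',R)$ with $\Gamma\sim\Gamma'$ and $\varepsilon_{\Gamma}=\varepsilon_{\Gamma'}$.
\end{lemma}
\begin{proof}
First apply (M3) to all reversed edges. Suppose a mirror then meets a face. The stabilizer of this face is generated by the reflection, and the mirror crosses the face in an arc $\ell$ joining two corners. Apply (M2) with an arc $I$ through which we see all sides of the face on one side of $\ell$. This adds two edges parallel to $\ell$. The same graph is obtained from $\Gamma\cup O(\ell)$ by applying (M4) to $\ell$. Hence $\Gamma\sim\Gamma\cup O(\ell)$. The edge $\ell$ is not reversed, so we may repeat this until all mirrors lie in the graph.
\end{proof}

Let $\Sigma=S/\langle R\rangle$. It is a compact surface whose boundary is the image of the mirrors. We also call the images of branch points branch points. A reduced scheme projects to a graph in $\Sigma$ with three properties: it contains $\partial\Sigma$; its faces are open discs; and each branch point is a vertex or lies in a face, with at most one in each face. Conversely, every such graph lifts to a reduced scheme.

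Colour a branch point \emph{black} if it is a vertex and \emph{white} otherwise. Every colouring occurs, as one sees from a sufficiently fine triangulation of $\Sigma$.

\begin{lemma}\label{lemma_colour}
Two reduced schemes with the same $R$ and the same colouring are related by $\sim$.
\end{lemma}
\begin{proof}
Work in $\Sigma$. An isotopy fixing the branch points lifts to an equivariant isotopy of $S$. So we may assume that the two graphs $G$ and $G'$ intersect, and that off $\partial\Sigma$ they meet in finitely many points. Then $G\cup G'$ is a connected graph which misses the white points. It is enough to pass from $G$ to $G\cup G'$ by moves, since the same argument applies to $G'$.

First subdivide the edges of $G$ at the vertices of $G\cup G'$. This is (M1) with $I$ crossed by a single half-edge. The case of an arc $I$ preserved by a reflection is used for the edges in $\partial\Sigma$.

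Next add the remaining edges one at a time, keeping the graph connected. If the new edge has a free end, that end is not a branch point, and the step is (M1) with $I$ crossed by no half-edge. Otherwise the new edge divides a face into two discs, at most one of which contains a white point. This is (M2), with $v$ at the white point if there is one. At each step the graph keeps the three properties above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_moves}]
By Lemma \ref{lemma_reduced} we may assume that both schemes are reduced. Their colourings can differ only at branch points of order $2$. By Lemma \ref{lemma_colour}, it suffices to change the colour of one such point $c$ for one graph with any given colouring of the other points.

Choose a graph in $\Sigma$ in which $c$ is the free end of an edge. In $S$, each point over $c$ is a vertex of degree $2$. Erasing these vertices gives a scheme $\Gamma_{0}$ with an orbit of edges reversed by half-turns. Applying (M3) to these edges recovers the graph in which $c$ is black. Applying (M4) instead gives a reduced scheme in which $c$ is white and all other colours are the same.
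\end{proof}

\section{A Satellite Lemma}\label{section_satellite}
This section is purely topological. Suppose $F$ is a homeomorphism of $S$ and $P$ is a finite invariant set with $\chi(S-P)<0$.

A \emph{reduction system} for $(F,P)$ is a finite family $\sigma$ of disjoint simple closed curves in $S-P$ with the following properties. Each component of $S-(P\cup\sigma)$, called a \emph{piece}, has negative Euler characteristic. After an isotopy relative to $P$, the map $F$ preserves $\sigma$, and its return map to each piece is isotopic to a periodic or a pseudo-Anosov map.

\begin{theorem}[well-known]\label{theorem_NT}
(1). Reduction systems exist. Given one, keep a curve if and only if no positive power of $F$ is isotopic to the identity on the union of this curve and the adjacent pieces. The curves kept form a reduction system $\sigma(F,P)$. Up to isotopy relative to $P$, it does not depend on the given system.

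(2). If a positive power of $F$ is isotopic to the identity relative to $P$, then $F$ is isotopic relative to $P$ to a periodic map. This map is unique up to conjugation by homeomorphisms isotopic to the identity relative to $P$.
\end{theorem}

Part (1) is Thurston's classification together with the canonical reduction system of \cite{BLM}; see \cite[chap.\ 13]{FM}, and \cite{Wu} for surfaces that need not be orientable. The existence in (2) is Nielsen's theorem (see \cite{Ke}). For the uniqueness, choose a conformal structure invariant under each of two periodic representatives. The Teichm\"uller map between these structures in the class of the identity is unique, so it conjugates the two representatives.

Call a component $S_{0}$ of $S-\sigma(F,P)$ \emph{principal} if its complement is a union, possibly empty, of disjoint closed discs. There is at most one such component. Indeed, a second one would lie in a disc, and then $S$ would be a sphere.

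\begin{definition}\label{def_blocks}
The pair $(F,P)$ is of \emph{periodic type} if it has a principal component $S_{0}$ and $F$ is isotopic to a periodic map on $S_{0}-P$. Its \emph{blocks} are the single points of $P\cap S_{0}$ and the sets $P\cap D$, where $D$ is a disc of $S-S_{0}$.
\end{definition}

The blocks form a partition of $P$ and are permuted by $F$. Shrink each disc of $S-S_{0}$ to a point by a deformation of $S$. Each block then becomes a point, its \emph{centre}, and $F$ defines a periodic mapping class of $S$ relative to the set of centres. A periodic representative $R$ of this class is called \emph{the periodic map} of $(F,P)$. By Theorem \ref{theorem_NT}, the map $R$ and the positions of the centres are well defined up to a simultaneous conjugation isotopic to the identity.

\begin{lemma}[Satellite Lemma]\label{lemma_satellite}
Suppose $P\subset P'$ are finite $F$-invariant sets and $\chi(S-P)<0$. Suppose $P'-P$ lies in an $F$-invariant finite union of disjoint trees, each of which contains exactly one point of $P$.

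Then $(F,P)$ is of periodic type if and only if $(F,P')$ is. In this case they have a common periodic map $R$. A point of $B(R)$ is the centre of a block $\beta$ of $P$ if and only if it is the centre of a block $\beta'$ of $P'$. For such blocks $\beta'\cap P=\beta$, and one of the following holds.

(a) The block $\beta'$ consists of $\beta$ and all points of $P'$ on the trees through $\beta$.

(b) The block $\beta$ is a single point $x$, and the tree through $x$ contains at least three points of $P'-\beta'$.
\end{lemma}
\begin{proof}
Discard the trees containing no point of $P'-P$. Let $E$ be the union of small disjoint closed disc neighborhoods of the others, and let $E_{x}$ be the disc containing $x\in P$. The isotopy class of $\partial E$ in $S-P'$ is determined by the trees. So, after an isotopy relative to $P'$, we have $F(E)=E$.

The surface $S-(P\cup E)$, with the mapping class of $F$, is a copy of $S-P$. Place $\sigma=\sigma(F,P)$ in it. Adding $\partial E$ and a reduction system inside $E-P'$ gives a reduction system for $(F,P')$. For a curve of $\sigma$, the test in Theorem \ref{theorem_NT} (1) is the same for this system as for $\sigma$ itself. Hence $\sigma(F,P')$ consists of $\sigma$ and some curves in $E$.

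Curves in $E$ bound discs. So $(F,P)$ has a principal component $S_{0}$ if and only if $(F,P')$ has a principal component $S_{0}'$. Then $S_{0}'$ is $S_{0}$ with some discs in $E$ removed. If $F$ is periodic on $S_{0}'-P'$, then it is periodic on $S_{0}-P$, by forgetting the additional punctures. Conversely, suppose $F$ is periodic on $S_{0}-P$. Either $S_{0}'=S_{0}-E$, or $S_{0}'$ contains a curve of $\partial E$ and so the map on it is not pseudo-Anosov. In both cases $F$ is periodic on $S_{0}'-P'$.

Each block of $P$ is thus the intersection of $P$ with a block of $P'$. We have (a) for this block unless it is a single point $x\in S_{0}$ with $\partial E_{x}\subset S_{0}'$. In that case $E_{x}$ contains the $P'$-block of $x$ and some \emph{new} blocks, which are disjoint from $P$. There are no other new blocks. Let $R$ be the periodic map of $(F,P')$. Forgetting the centres of the new blocks shows that $R$ is also the periodic map of $(F,P)$.

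It remains to examine the discs $E_{x}$ with $\partial E_{x}\subset S_{0}'$. Give the complement of the centres an $R$-invariant hyperbolic metric and make the boundaries of these discs geodesic. Then $R$ permutes the discs. The stabilizer of $E_{x}$ fixes the centre $c$ of the block of $x$. If this stabilizer has order at least $3$, it is a rotation group and acts freely on $E_{x}-\{c\}$. Consequently no new block has its centre in $B(R)$. Moreover, if $c\in B(R)$, then $E_{x}$ contains at least three new blocks, which gives (b).
\end{proof}

\section{An Invariant of Stable Arcs}\label{section_invariant}
A Morse--Smale diffeomorphism $f$ is said to be of \emph{periodic type} if $(f,\Per f)$ is. Let $R$ be its periodic map. For $c\in B(R)$, put $\varepsilon(c)=+$ if $c$ is the centre of a block whose orbit under $f$ is an attracting set, and $\varepsilon(c)=-$ otherwise. Let $\mathcal I(f)$ be the equivalence class of $(R,\varepsilon)$.

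\begin{theorem}\label{theorem_invariant}
Suppose two Morse--Smale diffeomorphisms $f_{0}$ and $f_{1}$ are joined by a stable arc, and $f_{0}$ is of periodic type. Then $f_{1}$ is of periodic type and $\mathcal I(f_{0})=\mathcal I(f_{1})$.
\end{theorem}

The Satellite Lemma will control the blocks. The next lemma controls the signs.

\begin{lemma}\label{lemma_attracting}
Let $b$ be a bifurcation parameter of a stable arc, and let $Y$ be a union of periodic orbits of $f_{b}$. If $f_{b}$ has a saddle-node, assume that $Y$ contains it if and only if $Y$ contains its parent. For $t$ near $b$, let $Y_{t}$ be the set of periodic points of $f_{t}$ near $Y$. Then $Y_{t}$ is attracting for $f_{t}$ if and only if $Y$ is attracting for $f_{b}$.
\end{lemma}
\begin{proof}
If $Y$ is attracting, take a trapping region $U$ for it. For $t$ near $b$ we still have $f_{t}(U)\subset\Int U$, and $U\cap\Per f_{t}=Y_{t}$. So $Y_{t}$ is attracting.

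Now suppose $W^{u}(p)$ meets $W^{s}(q)$, where $p\in Y$ and $q\notin Y$. We shall find a similar connection from $Y_{t}$ to a periodic point outside $Y_{t}$. At most one of $p$ and $q$ is not hyperbolic. Replacing $f_{t}$ by $f_{t}^{-1}$ and $Y$ by $\Per f_{b}-Y$ if necessary, we may assume that $p$ is hyperbolic. Compact parts of $W^{u}(p)$ then vary continuously with $t$ in the $C^{1}$ topology.

(1). If $q$ is hyperbolic, the connection persists by (S2).

(2). Suppose $q$ is a saddle-node. If its parent were a source, then $p$ would be that parent by Lemma \ref{lemma_parent}, contrary to the assumption on $Y$. So the parent is a sink $\omega$, and $O(q)\cup O(\omega)$ is an attracting set disjoint from $Y$. Let $U$ be a trapping region for it. The manifold $W^{u}(p)$ meets $\Int U$, and this persists for $t$ near $b$. Since $U$ contains no point of $Y_{t}$, we obtain the connection.

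(3). Suppose $q$ is a flip. If $W^{s}(q)$ is open, then $O(q)$ is attracting and we argue as in (2). Otherwise $W^{s}(q)$ is a curve, and $W^{u}(p)$ crosses it transversally by (S2). Near $q$ this curve is either the strong stable manifold or a centre manifold.

In both cases a small arc $J_{b}$ of it about $q$ continues to a $C^{1}$-continuous family of arcs $J_{t}$, each mapped into itself by the return map. Orbits of a monotone map of an interval converge to periodic orbits. So $J_{t}$ lies in the stable manifolds of periodic points near $q$, which are not in $Y_{t}$. The crossing with $J_{t}$ persists, and we again obtain the connection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_invariant}]
The ends of a regular arc are conjugate by a homeomorphism isotopic to the identity, and such a conjugacy preserves the periodic type and $\mathcal I$. So it suffices to compare $f_{t_{-}}$ and $f_{t_{+}}$ for two parameters close to a bifurcation $b$ and on opposite sides of it. Name them so that $f_{t_{+}}$ has more periodic points.

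The periodic points of $f_{t_{-}}$ continue smoothly through $b$. After conjugating by an ambient isotopy, they form a set $P$ which is independent of $t$. The mapping class of $f_{t}$ relative to $P$ is then constant. Put $P_{+}=\Per f_{t_{+}}$.

(1). Case 1: a flip. Each point of the flipping orbit lies on a short arc of the centre manifold of $f_{t_{+}}$, whose ends are points of the doubled orbit. These arcs form an invariant family of disjoint trees. Apply Lemma \ref{lemma_satellite} to $P\subset P_{+}$. It shows that $f_{t_{-}}$ and $f_{t_{+}}$ are of periodic type simultaneously, with a common periodic map $R$.

Each tree contains only two points of $P_{+}-P$, so alternative (b) cannot occur. Suppose $c\in B(R)$ is the centre of a block of $P$, and let $Y$ be the orbit of this block. By (a), the orbits of the blocks with centre $c$ at the two parameters are $Y_{t_{-}}$ and $Y_{t_{+}}$. By Lemma \ref{lemma_attracting}, the two signs at $c$ agree.

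(2). Case 2: a saddle-node $z$ with parent $\omega$. Put $P_{b}=P\cup O(z)$. By Lemma \ref{lemma_parent}, the one-dimensional separatrices of $O(z)$ are disjoint arcs ending at points of $O(\omega)$. Their closures form an invariant family of stars, each containing exactly one point of $P$. So Lemma \ref{lemma_satellite} applies to $f_{b}$ and $P\subset P_{b}$.

At $t_{+}$ the point $z$ has split into a saddle $q$ and a node, joined by a short arc of the centre manifold. The pair $(f_{t_{+}},P\cup O(q))$ is a continuous deformation of $(f_{b},P_{b})$. Apply Lemma \ref{lemma_satellite} a second time, to $P\cup O(q)\subset P_{+}$, with the short arcs as trees. Here only (a) can occur. We conclude that $f_{t_{-}}$ and $f_{t_{+}}$ are of periodic type simultaneously, with a common periodic map $R$.

Suppose $c\in B(R)$ is the centre of blocks $\beta\subset P$, $\beta_{b}\subset P_{b}$ and $\beta_{+}\subset P_{+}$. By the second application of the lemma, $\beta_{+}$ is obtained from $\beta_{b}$ by splitting each point of $O(z)$ in it into two. Let $Y$ be the orbit of $\beta_{b}$. The orbits of $\beta$ and $\beta_{+}$ are then $Y_{t_{-}}$ and $Y_{t_{+}}$.

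If (a) holds for $\beta\subset\beta_{b}$, then $Y$ contains $z$ if and only if it contains $\omega$. By Lemma \ref{lemma_attracting}, the two signs at $c$ agree.

If (b) holds, then $\beta=\{x\}$ with $x\in O(\omega)$. The return map at $x$ preserves $\beta_{b}$ and permutes transitively the points of $O(z)$ on the star of $x$. One of these points is outside $\beta_{b}$, so all of them are. Hence $\beta_{+}=\beta=\{x\}$. At both parameters, the sign at $c$ is $+$ exactly when $\omega$ is a sink.

Finally, in both cases a point of $B(R)$ which is not a centre at one parameter is not a centre at the other, and has the sign $-$ at both.
\end{proof}

\section{The Classification}\label{section_classification}

\begin{proof}[Proof of Theorem \ref{theorem_A}]
Consider a model $R\circ\phi^{1}$ with scheme $(\Gamma,R)$. Its periodic points are the zeros of the vector field, and the maps $R\circ\phi^{t}$ join it to $R$ relative to these points. So it is of periodic type, with periodic map $R$, and all its blocks are single points.

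A point of $B(R)$ is a sink if it is a vertex and a source otherwise. The orbit of a sink is attracting, while that of a source is not. Hence the invariant of the model is the class of $(R,\varepsilon_{\Gamma})$. By Lemma \ref{lemma_model} and Theorems \ref{theorem_regular} and \ref{theorem_invariant}, every gradient-like $f$ with the scheme $(\Gamma,R)$ is of periodic type and satisfies
\[
\mathcal I(f)=[R,\varepsilon_{\Gamma}].
\]
So the signed periodic map of $f$ is well defined up to equivalence, and its class is preserved by stable arcs.

Conversely, suppose $f$ and $f'$ have schemes $(\Gamma,R)$ and $(\Gamma',R')$ with equivalent signed periodic maps. Conjugating the second scheme, we may assume that $R=R'$ and $\varepsilon_{\Gamma}=\varepsilon_{\Gamma'}$. By Theorem \ref{theorem_moves}, $f$ and $f'$ are joined by a stable arc.

Every signed periodic map occurs by Lemma \ref{lemma_model}, because every colouring of the branch points comes from a scheme.
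\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_B}]
A gradient-like diffeomorphism is isotopic to the periodic map of its scheme. Together with Theorem \ref{theorem_A}, this proves the first assertion.

Fix a periodic map $R$. By Theorem \ref{theorem_NT} (2) with $P=\emptyset$, every signed periodic map in its mapping class is equivalent to some $(R,\varepsilon)$. There are $2^{r}$ choices of $\varepsilon$. To see that they are inequivalent, we show that a homeomorphism $h$ which is isotopic to the identity and commutes with $R$ fixes each $c\in B(R)$.

Give $S$ an $R$-invariant hyperbolic metric. Let $\tilde h$ be the lift of $h$ to the hyperbolic plane which commutes with the deck transformations. A generator of the stabilizer of $c$ lifts to a nontrivial rotation $\rho$ about a lift $\tilde c$ of $c$. The maps $\rho$ and $\tilde h\rho\tilde h^{-1}$ are lifts of the same homeomorphism, and they induce the same automorphism of $\pi_{1}(S)$. This group has trivial centre, so the two maps are equal. Therefore $\tilde h$ fixes $\tilde c$, the only fixed point of $\rho$.
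\end{proof}

\begin{corollary}
The rotation vector gives a bijection between $(\mathbb Q/\mathbb Z)^{2}$ and the stable components of the torus that contain gradient-like diffeomorphisms isotopic to the identity.
\end{corollary}
\begin{proof}
Uniformize an invariant conformal structure. This shows that a periodic map isotopic to the identity is conjugate to a rational translation, by a homeomorphism isotopic to the identity. Such conjugations preserve the rotation vector, and $B(R)$ is empty. Now apply Theorem \ref{theorem_A}.
\end{proof}

\begin{remark}
For the orientation-preserving automorphisms of the torus of orders $2$, $3$, $4$ and $6$, count the signs modulo the translations commuting with the automorphism. One gets $1$, $4$, $3$ and $4$, which are the numbers of components found in \cite{BNP}.
\end{remark}

\begin{remark}
The sphere must be excluded from Theorem \ref{theorem_A}. The maps $z\mapsto e^{2\pi i\theta}z/2$ of the Riemann sphere form a regular arc along which the rotation changes freely. In our proof, this corresponds to the absence of a preferred principal component.
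\end{remark}

\end{document}
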